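\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\seg}{\llbracket 0,N\rrbracket}
\newcommand{\ph}{\varphi}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{rem}{\par\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo\ }}{\hfill$\square$\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}{\par\hfill$\blacksquare$\par\medskip}

\title{On the hypergroup property for convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
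\maketitle

\begin{abstract}
Miclo proved that no continuous choice of birth and death chains satisfies the hypergroup property for all convex potentials. We remove both the continuity and the birth and death assumptions, and we disprove the underlying conjecture of Bakry in its original diffusive setting. Every convex potential on a segment satisfies instead a product formula involving both endpoints. It follows that the hypergroup property is equivalent to the non-negativity of a single measure, the convolution square of an endpoint. This criterion contains the Achour-Trimèche theorem and, for all log-concave Jacobi weights, Gasper's theorem. It is made explicit at high temperature, while at low temperature it fails for generic non-monotone potentials. Birth and death counterparts are also given.
\end{abstract}

{\small
\noindent\textbf{Keywords:} hypergroup property, Markov commutator, Achour-Trimèche theorem, Gasper's theorem, wave equations, maximum principle, birth and death chains.

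\smallskip
\noindent\textbf{MSC2010:} primary: 60J10, 43A62; secondary: 60J60, 34B24, 33C45.}

\section{Introduction}

Bakry conjectured that a diffusion on a segment satisfies the hypergroup property whenever its potential is convex. Miclo \cite{M19} refuted a discrete version of this statement. Our purpose is to strengthen his result, to refute the conjecture itself, and to characterize the convex potentials for which the property holds.

Let $E$ be a finite set or $[0,1]$, endowed with a probability $\mu$ of full support. Let $(\ph_n)_{n\geq0}$ be an orthonormal basis of $\LL^2(\mu)$ made of real continuous functions, with $\ph_0=1$. It has the \textbf{hypergroup property} at $x_0\in E$ if no $\ph_n(x_0)$ vanishes and if, for all $x,y\in E$, there is a probability $K_x(y,\cdot)$ such that
\begin{equation}\label{hg}
\forall\, n,\qquad \ph_n(x)\ph_n(y)=\ph_n(x_0)\int\ph_n(z)\,K_x(y,dz).
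\end{equation}
A reversible Markov kernel or generator has the property if one of its eigenbases has it at some point. In the finite case this is the definition of \cite{BH,M19}, since necessarily
\begin{equation}\label{Kx}
K_x(y,z)=\sum_n\frac{\ph_n(x)\ph_n(y)\ph_n(z)}{\ph_n(x_0)}\,\mu(z).
\end{equation}

Fix $N\geq2$. Let $\cC$ be the set of convex functions on $\seg:=\{0,\dots,N\}$, and let $\mu_U$ be the probability proportional to $e^{-U}$. Theorem 1 of \cite{M19} says that there is no \emph{continuous} mapping $\cC\ni U\mapsto P_U$ such that each $P_U$ is an irreducible \emph{birth and death} kernel, reversible for $\mu_U$, with the hypergroup property. Neither restriction is needed:

\begin{theo}\label{t1}
There is a non-empty open subset of $\RR^{\seg}$, contained in $\cC$, such that for $U$ in this set no Markov kernel reversible for $\mu_U$ has the hypergroup property.
\end{theo}

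We turn to the setting of the conjecture. Let $U$ be either $C^1$ on $[0,1]$, or any convex function from $(0,1)$ to $\RR$. Let $\mu=\mu_U$ be the probability with density $\rho$ proportional to $e^{-U}$. Let $L_U:=\partial^2-U'\partial$ be the Neumann generator, associated to the form $\int f'^2d\mu$ on its maximal domain $H^1(\mu)$. The eigenvalues $0=\lambda_0<\lambda_1<\cdots$ of $-L_U$ are simple (see Lemma \ref{spec}), and $(\ph_n)$ denotes the eigenbasis.

For convex $U$, the hypergroup property is known when $U$ is monotone (Chébli \cite{Ch}) or symmetric (Achour and Trimèche \cite{AT}). Bakry and Huet \cite{BH} gave a full proof, with some technical relaxations of the symmetry. They pointed out that they could not reach a class containing Gasper's theorem on Jacobi polynomials \cite{G1,G2}, of which other proofs are given in \cite{Ko,CGL}. Further sufficient conditions can be found in \cite{CMS,SGY}. Bakry's conjecture, as recorded in \cite{M19}, is that convexity alone suffices. To our knowledge it has remained open for diffusions.

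\begin{theo}\label{t2}
If $U\in C^1([0,1])$ and $L_U$ has the hypergroup property, then
\[
\forall\,x\in[0,1],\qquad |U(x)-U(1-x)|\leq|U(0)-U(1)|.
\]
Hence Bakry's conjecture fails for $U(x)=x^3-x$, and for all convex $C^1$ potentials uniformly close to it.
\end{theo}

Our main result describes what convexity does imply. No regularity is assumed, and $U$ may blow up at the boundary.

\begin{theo}\label{t3}
Let $U:(0,1)\to\RR$ be convex.

(i) For all $x,y\in[0,1]$, there is a probability $m_{x,y}$ on $\{0,1\}\times[0,1]$ such that
\begin{equation}\label{two}
\forall\,n,\qquad\ph_n(x)\ph_n(y)=\int\ph_n(e)\ph_n(z)\,m_{x,y}(de,dz).
\end{equation}
If $U$ is non-increasing, $m_{x,y}$ can be taken on $\{0\}\times[0,1]$.

(ii) The hypergroup property can only hold at $0$ or at $1$. It holds at $0$ if and only if there is a probability $\nu$ on $[0,1]$ such that
\begin{equation}\label{crit}
\forall\,n,\qquad\ph_n(1)^2=\ph_n(0)\,\nu[\ph_n].
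\end{equation}
\end{theo}

Thus only the case $x=y=1$ of \eqref{hg} has to be checked. In terms of the heat kernel, it reads $p_t(1,1)=\int p_t(0,z)\,\nu(dz)$ for all $t>0$. For $U\in C^1([0,1])$, Proposition \ref{volt} computes the only candidate for $\nu$ from $U$, through a linear Volterra equation and without spectral data.

The first two items of the next corollary are classical, and now have a common proof.

\begin{cor}\label{c4}
The hypergroup property holds in the following cases.

(a) $U$ is convex, and monotone or symmetric with respect to $1/2$.

(b) $e^{-U(x)}=\sin^{2a+1}(\pi x/2)\cos^{2b+1}(\pi x/2)$ with $a\geq b\geq-1/2$.

(c) $U$ is convex and of the form $U(x)=U_0(x)+2\ln(1-c\,\mu_{U_0}([0,x]))$, where $U_0\in C^2([0,1])$ is symmetric and $c\in(0,1)$.
\end{cor}

If $U_0''>0$ and $c$ is small, the potential in (c) is convex, and it is neither monotone nor symmetric.

Next we introduce an inverse temperature $\beta>0$. Let $\cD$ be the open set of $U\in C^\infty([0,1])$ with $U''>0$ on $[0,1]$ and $U'(0)<0<U'(1)$.

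\begin{theo}\label{t5}
(i) Let $U\in C^1([0,1])$ be convex and set $b_U(x):=U'(x)+U'(1-x)$. If $|b_U|\geq6\|U'\|_\infty^2$ on $[0,1]$, then $L_U$ has the hypergroup property. In particular, if $b_U$ does not vanish, $L_{\beta U}$ has the property for all small $\beta$. If $b_U$ takes both signs, it fails for all small $\beta$.

(ii) For $U$ in a dense $G_\delta$ subset of $\cD$, there are arbitrarily large $\beta$ such that $L_{\beta U}$ does not have the hypergroup property.
\end{theo}

Consider the smooth potentials with $U''>0$ that have the property at all temperatures. By (ii) and Corollary \ref{c4}(a), the interior of this set is exactly $\{U''>0,\ U'(0)U'(1)>0\}$. In this sense the monotonicity assumption is optimal.

We finally come back to chains. The Metropolis kernel $M_U$ of \cite{M19} is the birth and death kernel whose entries $M_U(x,y)$, for $|x-y|=1$, are a constant multiple of $e^{(U(x)-U(y))/2}$. Let $J_U$ be its \textbf{jump chain}: $J_U(x,y):=M_U(x,y)/(1-M_U(x,x))$ for $y\neq x$. Let $\widetilde\cC$ be the set of potentials whose second differences are at least $2\ln2$. In \cite{M19}, the hypergroup property of $M_U$ is proved for the symmetric elements of $\widetilde\cC$ and for the monotone ones with boundary slopes of size at least $2\ln 2$. A description of all the $U$ for which it holds is asked for there.

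\begin{theo}\label{t6}
Let $P=M_U$ with $U\in\widetilde\cC$, or $P=J_U$ with $U\in\cC$. Then \eqref{two} holds with $m_{x,y}$ a probability on $\{0,N\}\times\seg$. The hypergroup property can only hold at $0$ or at $N$, and it holds at $0$ if and only if
\[
\forall\,z\in\seg,\qquad\sum_n\frac{\ph_n(N)^2\ph_n(z)}{\ph_n(0)}\geq0.
\]
Moreover, $J_U$ has the hypergroup property for every monotone or symmetric $U\in\cC$.
\end{theo}

For these chains, a matrix commuting with $P$ therefore belongs to the Markov commutator as soon as its first and last rows are probabilities. The last assertion is a finite counterpart of Szwarc's monotonicity criteria \cite{Sz}. A general spectral characterization for birth and death chains is given in \cite{M17}. Polzer \cite{Po} recently obtained a sufficient condition of another kind, for chains whose holding and death probabilities are proportional.

The next section proves Theorem \ref{t1} and reduces Theorems \ref{t3} and \ref{t6} to a maximum principle. Section 3 deals with diffusions and Section 4 with birth and death chains.

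\section{General properties}

Taking for $x=y$ a maximum point of $|\ph_n|$ in \eqref{hg}, we get the well-known bound
\begin{equation}\label{sup}
|\ph_n(x_0)|=\|\ph_n\|_\infty\geq1.
\end{equation}
For our diffusions and for irreducible birth and death chains, it is classical that $\ph_1$ is strictly monotone. So $x_0$ must be an endpoint.

The following proof borrows from \cite{M19} the use of a Markov kernel with a Markov inverse.

\begin{pf}[Proof of Theorem \ref{t1}]
Call $U$ admissible if some basis of $\LL^2(\mu_U)$ has the hypergroup property. The admissible potentials form a closed set. Indeed, along a convergent sequence of them, we can extract a subsequence for which $x_0$ is constant and the bases converge. By \eqref{sup}, the non-negativity of \eqref{Kx} passes to the limit.

It is thus enough to find a non-admissible $U$ with positive second differences. Choose such a $U$ with $U(0)=U(N)$, with $U(1),\dots,U(N-1)$ distinct, and with $U(0)-U(1)<\ln2$. A generic small perturbation of $\epsilon x(x-N)$ at the interior points will do. Assume that $U$ is admissible.

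By \eqref{Kx}, $K_x(x,x_0)=\mu(x_0)/\mu(x)$. So $x_0$ minimizes $\mu$, and $\{x_0,x_1\}=\{0,N\}$ for some $x_1$. Since $K_{x_1}(x_1,x_0)=1$, \eqref{hg} gives $\ph_n(x_1)^2=\ph_n(x_0)^2$ for all $n$, that is, $K_{x_1}^2=I$. A Markov matrix with a Markov inverse is a permutation matrix. This permutation preserves $\mu$ and sends $x_1$ to $x_0$, so it is the transposition of $0$ and $N$.

Its eigenvalue $-1$ is simple, hence $f:=\mathbf 1_{\{0\}}-\mathbf 1_{\{N\}}$ is proportional to some $\ph_n$. As $f(1)=0$, \eqref{hg} with $x=y=1$ yields
\[
K_1(1,0)=K_1(1,N)=\mu(x_0)/\mu(1)>1/2,
\]
which is impossible for a probability.
\end{pf}

Now let $E$ be $\seg$ or $[0,1]$, with right endpoint $\ell$. Let $(\ph_n)$ be the eigenbasis of a reversible Markov generator, with eigenvalues $-\lambda_n$. For a chain, this generator is $P-I$. Assume that
\begin{equation}\label{stand}
\forall\,n,\quad\ph_n(0)\neq0,\qquad\text{and}\qquad\forall\,t>0,\quad\sum_ne^{-\lambda_nt}\|\ph_n\|_\infty^2<\infty.
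\end{equation}
This is automatic for irreducible birth and death chains. The heat kernel $p_t(x,y)=\sum_ne^{-\lambda_nt}\ph_n(x)\ph_n(y)$ is then continuous, hence non-negative everywhere. Let $\cW$ be the space of finite sums
\begin{equation}\label{u}
u(x,y)=\sum_nc_n\ph_n(x)\ph_n(y).
\end{equation}
They are symmetric solutions of the associated wave equation. We say that the \textbf{maximum principle} holds on a compact set $\Gamma\subset E^2$ if $\max_{E^2}u=\max_\Gamma u$ for all $u\in\cW$.

\begin{pro}\label{red}
If the maximum principle holds on $\Gamma$, then \eqref{two} is satisfied with probabilities $m_{x,y}$ on $\Gamma$. For $\Gamma=\{0\}\times E$, this is the hypergroup property at $0$. For $\Gamma=\{0,\ell\}\times E$, the hypergroup property at $0$ is equivalent to the existence of a probability $\nu$ with $\ph_n(\ell)^2=\ph_n(0)\nu[\ph_n]$ for all $n$.
\end{pro}

\begin{pf}
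The functional $u|_\Gamma\mapsto u(x,y)$ is well defined, has norm $1$ and sends $1$ to $1$. By the Hahn-Banach and Riesz theorems, it is represented by a probability on $\Gamma$. This gives the first two assertions.

In the third, the existence of $\nu$ is clearly necessary. Assume that $\nu$ exists. By \eqref{two} with $x=y$, we have $\|\ph_n\|_\infty=|\ph_n(0)|\vee|\ph_n(\ell)|$. Since $\ph_n(\ell)^2\leq|\ph_n(0)|\,\|\ph_n\|_\infty$, we get $\|\ph_n\|_\infty=|\ph_n(0)|$. So for $t>0$ the series
\[
k_t(x,y,z):=\sum_ne^{-\lambda_nt}\,\frac{\ph_n(x)\ph_n(y)\ph_n(z)}{\ph_n(0)}
\]
converges uniformly. It is symmetric in its three variables, and
\[
k_t(0,y,z)=p_t(y,z)\geq0,\qquad k_t(\ell,\ell,z)=\int p_t(z',z)\,\nu(dz')\geq0.
\]
Apply \eqref{two} to the last two variables: $k_t(\ell,y,z)$ is an average of values $k_t(\ell,0,\cdot)$ and $k_t(\ell,\ell,\cdot)$, so it is non-negative. Apply it next to the first two variables: $k_t(x,y,z)$ is an average of values $k_t(0,\cdot,z)$ and $k_t(\ell,\cdot,z)$, so $k_t\geq0$.

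Thus $k_t(x,y,z)\mu(dz)$ is a probability, under which $\ph_n$ has mean $e^{-\lambda_nt}\ph_n(x)\ph_n(y)/\ph_n(0)$. Any weak limit point as $t\to0$ satisfies \eqref{hg}.
\end{pf}

\section{On the diffusive Achour-Trimèche theorem}

We first check that singular convex potentials fit into the above framework. For them, $U'$ stands for the right derivative, and differential equations hold almost everywhere.

\begin{lem}\label{spec}
Let $U:(0,1)\to\RR$ be convex. The spectrum of $L_U$ is discrete and simple. Each $\ph_n$ is $C^1$ on $[0,1]$, with $\ph_n'(0)=\ph_n'(1)=0$, and $\ph_n'$ is locally Lipschitz on $(0,1)$. Condition \eqref{stand} holds.
\end{lem}

\begin{pf}
Since $U'\leq U'(1/2)$ on $(0,1/2]$, we have $\mu([0,x])\leq Cx\rho(x)$ there, and similarly near $1$. So $f\mapsto\int_{1/2}^{\,\cdot}f(y)dy$ is a Hilbert-Schmidt operator on $\LL^2(\mu)$, and the spectrum is discrete. Applying this operator to the orthonormal family $(\ph_n'/\sqrt{\lambda_n})_{n\geq1}$ gives $\sum_{n\geq1}1/\lambda_n<\infty$. Hence $\lambda_n\geq cn$ for some $c>0$.

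An eigenfunction $\ph$ with eigenvalue $\lambda>0$ satisfies
\begin{equation}\label{int}
\rho(x)\ph'(x)=-\lambda\int_0^x\ph\,d\mu.
\end{equation}
By iteration, this equation has a solution $\phi\in C^1([0,1))$ with $\phi(0)=1$ and $\phi'(0)=0$. The Wronskian $\rho(\ph'\phi-\ph\phi')$ is constant. As $x\to0$, it is $o(1)+O(\mu([0,x])|\ph(x)|)$. The last quantity tends to $0$ along a sequence, because $\ph\in\LL^2(\mu)$. So $\ph$ is a multiple of $\phi$. The same argument applies at $1$.

It remains to bound a normalized $\ph$. Consider Sonin's function $\cE:=\ph^2+\ph'^2/\lambda$, for which $\mu[\cE]=2$. Where $|U'|\leq2\sqrt\lambda$, we have $|\cE'|\leq4\sqrt\lambda\,\cE$. On the initial interval where $U'<-2\sqrt\lambda$, the function $r:=-\ph'/\ph$ starts from $0$, is non-negative by \eqref{int}, and satisfies
\begin{equation}\label{ric}
r'=\lambda+r^2+U'r.
\end{equation}
So $r'\leq(\sqrt\lambda-r)^2$, and $r$ stays below $\sqrt\lambda$. On this interval, $\ph^2\leq\cE\leq2\ph^2$ and $|(\ln\ph^2)'|\leq2\sqrt\lambda$. The same holds on the final interval where $U'>2\sqrt\lambda$. Therefore $\max\cE\leq4e^{4\sqrt\lambda}\min\cE\leq8e^{4\sqrt\lambda}$, and \eqref{stand} follows.
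\end{pf}

Maximum principles for hyperbolic equations go back to Weinberger \cite{We} and underlie \cite{Ch,AT,BH}. There, the information travels from one side of the domain. In the next proof it comes from both sides, and the auxiliary function is a polarization of Sonin's.

\begin{pf}[Proof of Theorem \ref{t3}]
Let $u$ be given by \eqref{u}, and define
\[
v(x,y):=\sum_{n\geq1}\frac{c_n}{\lambda_n}\,\ph_n'(x)\ph_n'(y).
\]
From $\ph_n''=U'\ph_n'-\lambda_n\ph_n$, we get $\partial_xv=U'(x)v-\partial_yu$ and $\partial_yv=U'(y)v-\partial_xu$.

Let $M$ be the maximum of $u+|v|$ on the triangle $T:=\{0\leq y\leq x\leq1\}$, and set
\[
F:=M-u+v,\qquad G:=M-u-v.
\]
These continuous functions are non-negative on $T$, and one of them vanishes somewhere in $T$. Almost everywhere on each line of slope $-1$ or $1$ respectively, they satisfy
\begin{align}
(\partial_x-\partial_y)F&=\tfrac12\,(U'(x)-U'(y))\,(F-G),\label{F}\\
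(\partial_x+\partial_y)G&=\tfrac12\,(U'(x)+U'(y))\,(G-F).\label{G}
\end{align}
On $\Gamma':=T\cap(\{y=0\}\cup\{x=1\})$, we have $v=0$, so $F=G=M-u$. Let us show that a zero of $F$ or $G$ at $(x,y)\in T\setminus\Gamma'$ propagates to $\Gamma'$.

\begin{itemize}
\item If $F(x,y)=0$, move in the direction $(1,-1)$. By convexity, the coefficient in \eqref{F} is non-negative along the way. As $G\geq0$, the derivative of $F$ is at most a locally bounded multiple of $F$. By Gronwall's lemma, $F$ remains zero.
\item If $G(x,y)=0$ and $U'(x)+U'(y)\geq0$, move in the direction $(1,1)$. By convexity this sum remains non-negative, and \eqref{G} shows in the same way that $G$ remains zero.
\item If $G(x,y)=0$ and $U'(x)+U'(y)<0$, move in the direction $(-1,-1)$. The sum remains negative, and $G$ again remains zero.
\end{itemize}
By continuity, $u=M$ at some point of $\Gamma'$. Since $u$ is symmetric and $u\leq M$ on $T$, the maximum principle holds on $\{0,1\}\times[0,1]$.

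If $U$ is non-increasing, then $U'\leq0$ and $U'$ is bounded near $1$. A zero of $G$ on $\{x=1\}$ then propagates in the direction $(-1,-1)$ down to $\{y=0\}$. So the maximum principle holds on $\{0\}\times[0,1]$. Lemma \ref{spec} and Proposition \ref{red} end the proof.
\end{pf}

\begin{pf}[Proof of Corollary \ref{c4}]
(a) The monotone case is contained in Theorem \ref{t3}(i). In the symmetric case, $\ph_n(1)=\pm\ph_n(0)$, so $\nu=\delta_0$ satisfies \eqref{crit}.

(b) The potential is convex, and we may assume $a>b$. With $s:=\sin^2(\pi x/2)$, the eigenfunctions are the Jacobi polynomials:
\[
\frac{\ph_n(x)}{\ph_n(0)}={}_2F_1(-n,n+a+b+1;a+1;s),\qquad\frac{\ph_n(1)}{\ph_n(0)}=(-1)^n\frac{(b+1)_n}{(a+1)_n}.
\]
Let $\nu$ be the law under which $s$ has a density proportional to $s^{a-b-1}(1-s)^b$. The $j$th moment of $s$ is $(a-b)_j/(a+1)_j$. The Pfaff-Saalschütz summation gives
\[
\frac{\nu[\ph_n]}{\ph_n(0)}={}_3F_2(-n,n+a+b+1,a-b;a+1,a+1;1)=\frac{(b+1)_n^2}{(a+1)_n^2},
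\]
which is \eqref{crit}.

(c) Let $(\psi_n)$ be the eigenbasis of $L_{U_0}$, let $q(x):=1-c\,\mu_{U_0}([0,x])$, and set
\[
\widehat\psi_n(x):=q(x)\psi_n(x)+c\int_0^x\psi_n\,d\mu_{U_0}.
\]
Then $\widehat\psi_n'=q\psi_n'$. Since $e^{-U}=e^{-U_0}/q^2$, Equation \eqref{int} for $\psi_n$ shows that $\widehat\psi_n$ is a Neumann eigenfunction of $L_U$ with the same eigenvalue. Counting the zeros of $\widehat\psi_n'$, Sturm's theorem shows that it is proportional to $\ph_n$. For $n\geq1$, we have $\widehat\psi_n(1)=\pm(1-c)\widehat\psi_n(0)$. So \eqref{crit} holds with $\nu=(1-c)^2\delta_0+(1-(1-c)^2)\mu_U$.
\end{pf}

From now on $U\in C^1([0,1])$, so that the $\ph_n$ span a dense subspace of $C([0,1])$. To compute $\nu$ we use the classical transformation operators (see Marchenko \cite{Ma}). We recall their construction, since explicit bounds are needed.

Let $\phi_\omega$ solve $\phi''-U'\phi'=-\omega^2\phi$ with $\phi(0)=1$ and $\phi'(0)=0$. Set $h:=e^{(U(0)-U)/2}$ and $\alpha:=\|U'\|_\infty$. For $\omega>0$, the function $Z:=h(\phi_\omega+\phi_\omega'/(i\omega))$ satisfies $Z'=i\omega Z-U'\overline Z/2$ and $Z(0)=1$. Iterating Duhamel's formula,
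\[
Z(x)=e^{i\omega x}+\sum_{j\geq1}\Big(-\frac12\Big)^j\int_{x>s_1>\cdots>s_j>0}U'(s_1)\cdots U'(s_j)\,e^{i\omega\tau}\,ds,
\]
where $\tau:=x-2s_1+2s_2-\cdots\pm2s_j\in[-x,x]$. Take real parts, and replace the variable $s_1$ by $t=|\tau|$. We obtain, for $\omega>0$ and by continuity for $\omega=0$,
\begin{equation}\label{tr}
h(x)\phi_\omega(x)=\cos(\omega x)+\int_0^xA(x,t)\cos(\omega t)\,dt.
\end{equation}
Here $A=\sum_{j\geq1}A_j$ does not depend on $\omega$, and
\[
A_1(x,t)=-\frac14\Big(U'\Big(\frac{x-t}2\Big)+U'\Big(\frac{x+t}2\Big)\Big),\qquad|A_j|\leq\frac{(\alpha/2)^j}{(j-1)!}.
\]
As $A_j$ comes from a $j$-linear expression in $U'$ obeying the same bound, $A$ depends continuously on $U'$ for the uniform norms.

Denote by $\check h$ and $\check A$ the same objects for the potential $U(1-\cdot)$. Let $g_U$ be the bounded solution of the Volterra equation
\begin{equation}\label{g}
g_U(t)+\int_t^1g_U(s)\check A(s,t)\,ds=A(1,t)-\check A(1,t),\qquad t\in[0,1].
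\end{equation}
It also depends continuously on $U'$ for the uniform norms.

\begin{pro}\label{volt}
The unique finite signed measure satisfying \eqref{crit} is
\[
\nu(dz)=e^{U(1)-U(0)}\delta_0(dz)+\frac{\check h(1-z)}{h(1)}\,g_U(1-z)\,dz.
\]
If $U$ is convex, $L_U$ has the hypergroup property at $0$ if and only if $g_U\geq0$ a.e.
\end{pro}

\begin{pf}
Regard $A$ and $\check A$ as Volterra operators. Then $(I+A)(I+\check A)^{-1}=I+B$, where $B$ is a Volterra operator with a bounded kernel, and $B(1,\cdot)=g_U$. Write \eqref{tr} for both potentials, with $\omega^2=\lambda_n$. The two solutions are $\ph_n/\ph_n(0)$ and $\ph_n(1-\cdot)/\ph_n(1)$. Eliminating the cosine, we get
\begin{equation}\label{K1}
\frac{\ph_n(1)\ph_n(x)}{\ph_n(0)}=\frac{\check h(x)}{h(x)}\,\ph_n(1-x)+\frac1{h(x)}\int_0^xB(x,t)\check h(t)\ph_n(1-t)\,dt.
\end{equation}
Take $x=1$. Uniqueness follows from the density of the span of the $\ph_n$. The case $n=0$ shows that $\nu$ has total mass $1$, and Theorem \ref{t3} gives the last assertion.
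\end{pf}

\begin{pf}[Proof of Theorem \ref{t2}]
After a reflection, assume that the property holds at $0$. By density, $K_1(x,\cdot)$ is the measure appearing on the right of \eqref{K1}. Its atom at $1-x$ is at most $1$, so $\check h(x)\leq h(x)$. This means that $U(x)-U(1-x)\leq U(0)-U(1)$. Exchanging $x$ and $1-x$, we obtain
\begin{equation}\label{nec}
|U(x)-U(1-x)|\leq U(0)-U(1).
\end{equation}
For $U(x)=x^3-x$, the right-hand side vanishes, while $U(1/4)-U(3/4)=3/32$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t5}(i)]
Assume that $\alpha\leq1$. Both $|A|$ and $|\check A|$ are at most $C:=\frac\alpha2e^{\alpha/2}\leq0.83\,\alpha$. Both $|A-A_1|$ and $|\check A-\check A_1|$ are at most $\frac\alpha2(e^{\alpha/2}-1)\leq0.33\,\alpha^2$. Gronwall's lemma gives $|g_U(t)|\leq2Ce^{C(1-t)}$, so the integral in \eqref{g} is bounded by $2C(e^C-1)\leq2.2\,\alpha^2$. Since $b_U$ is symmetric, $A_1(1,t)-\check A_1(1,t)=-\frac12b_U(\frac{1-t}2)$. Therefore
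\[
\Big|g_U(t)+\frac12\,b_U\Big(\frac{1-t}2\Big)\Big|\leq3\alpha^2.
\]
If $|b_U|\geq6\alpha^2$, then $\alpha\leq1/3$, because $|b_U|\leq2\alpha$. After a reflection, which changes the sign of $b_U$, we have $b_U\leq-6\alpha^2$, and so $g_U\geq0$.

If $b_U$ takes both signs and $\beta$ is small, then $g_{\beta U}$ is negative on an interval, and the same is true for the reflected potential. Proposition \ref{volt} concludes in both cases.
\end{pf}

At low temperature we need some estimates of a fixed eigenfunction. They rest on the usual harmonic approximation \cite{Si}, whose proof we include because of the boundary. Write $\ph^\pm:=\max(\pm\ph,0)$.

\begin{lem}\label{semi}
Fix $U\in\cD$ and an even $n\geq2$. Let $\ph$ be the $n$th normalized eigenfunction of $L_{\beta U}$, with $\ph(0)>0$, and let $\lambda$ be its eigenvalue. As $\beta\to\infty$, the ratio $\lambda/\beta$ has a positive limit, and
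\[
\ph(0)=\beta^{n/2+o(1)},\qquad\ph(1)=\beta^{n/2+o(1)},\qquad\|\ph^-\|_\infty=O(1),\qquad\liminf\mu_{\beta U}[(\ph^-)^2]>0.
\]
\end{lem}

\begin{pf}
Let $m$ be the minimizer of $U$, let $\sigma:=(\beta U''(m))^{-1/2}$, and write $x=m+\sigma\xi$. The rescaled potential $R(\xi):=\beta(U(x)-U(m))$ converges to $\xi^2/2$ in $C^1_{\rm loc}$, and $R''\geq c>0$ uniformly in $\beta$. The min-max principle, tested on polynomials, gives $\limsup\sigma^2\lambda_j\leq j$ for every $j$. An integration by parts, in which the boundary terms have the right sign, gives
\[
c\int\xi^2f^2e^{-R}\leq\int\xi R'f^2e^{-R}\leq\int(f^2+2\xi ff')e^{-R}.
\]
So no $\LL^2$ mass of the rescaled $\ph_0,\dots,\ph_n$ escapes to infinity. Along subsequences, they converge in $C^1_{\rm loc}$ to orthonormal eigenfunctions of the Ornstein-Uhlenbeck operator, the $j$th having an eigenvalue at most $j$. By induction on $j$, these limits are the normalized Hermite polynomials $\pm H_j$, and $\sigma^2\lambda_j\to j$. For the moment, choose the sign of $\ph$ so that the limit is $H_n$. This polynomial is positive outside $(-2\sqrt n,2\sqrt n)$, and takes negative values inside.

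Set $a:=\beta|U'|$ and define $x_-<m<x_+$ by $a(x_\pm)=3\sqrt\lambda$. Then $(x_\pm-m)/\sigma\to\pm3\sqrt n$, so $\ph(x_\pm)$ has a positive limit. On $[0,x_-]$, Equation \eqref{ric} for $r=-\ph'/\ph$ reads $r'=\lambda+r^2-ar$. Its right-hand side is positive at $r=0$ and negative at $r=2\lambda/a$, and $2\lambda/a$ is increasing. Hence $0\leq r\leq2\lambda/a$, and $\ph$ is positive on $[0,x_-]$. Moreover,
\[
\ln\frac{\ph(0)}{\ph(x_-)}=\int_0^{x_-}\frac\lambda a+\int_0^{x_-}\frac{r^2}a-\int_0^{x_-}\frac{r'}a.
\]
The first integral is $(n+o(1))\ln(1/\sigma)$. The second is at most $4\lambda^2\int_0^{x_-}a^{-3}=O(1)$. After an integration by parts, the third is $O(\lambda/a(x_-)^2)=O(1)$. The same argument applies on $[x_+,1]$. Finally, $\ph^-$ is supported in $[x_-,x_+]$, where the rescaled $\ph$ is uniformly close to $H_n$.
\end{pf}

The idea is now to change $\ph_n(1)/\ph_n(0)$ very slightly for a single $n$, using the double commutation method of inverse spectral theory (see \cite{GT}). This barely moves the potential, but it has a large effect on $\nu$.

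\begin{pf}[Proof of Theorem \ref{t5}(ii)]
For an integer $\beta_0\geq1$, consider the set of $U\in\cD$ such that $L_{\beta U}$ has the hypergroup property for all $\beta\geq\beta_0$. It is closed in $\cD$, by Proposition \ref{volt} and the continuity of $g_U$. By Baire's theorem, it suffices to show that its interior is empty. Suppose that it contains all the smooth potentials in a $C^k$ neighborhood of some $U$. After a perturbation and a reflection, we may assume that $U(0)>U(1)$.

Set $n:=2k+6$ and $\epsilon:=\beta^{-k-2}$, and let $\beta\to\infty$. Below, $L$, $\mu$, $\rho$ and $\ph_j$ refer to the potential $\beta U$, and $\ph,\lambda$ are as in Lemma \ref{semi}. Define
\[
\theta(x):=1+\epsilon\int_0^x\ph^2d\mu,\qquad\eta:=\frac{\epsilon\ph}\theta,\qquad Sf(x):=f(x)-\eta(x)\int_0^xf\ph\,d\mu,
\]
\[
w:=S1=1+\frac{\epsilon\rho\ph\ph'}{\lambda\theta},\qquad V:=U-\frac2\beta\ln w.
\]

\emph{The potential $V$ is close to $U$.} The functions $X:=\rho\ph^2$, $Y:=\rho\ph\ph'/\sqrt\lambda$ and $Z:=\rho\ph'^2/\lambda$ satisfy
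\[
X'=-\beta U'X+2\sqrt\lambda\,Y,\qquad Y'=\sqrt\lambda\,(Z-X),\qquad Z'=\beta U'Z-2\sqrt\lambda\,Y.
\]
We have $\int_0^1(X+Z)=2$, $|(X+Z)'|\leq\beta\|U'\|_\infty(X+Z)$ and $2|Y|\leq X+Z$. So $X,Y,Z$ are uniformly $O(\beta)$, and their $j$th derivatives are $O(\beta^{j+1})$. Hence $\|w-1\|_{C^k}=O(\epsilon\beta^{k+1})\to0$.

For large $\beta$, both $L$ and $L_{\beta V}$ therefore have the hypergroup property. Since $w(0)=w(1)=1$, \eqref{nec} shows that they have it at $0$. Let $\nu$ and $\widetilde\nu$ be the corresponding probabilities in \eqref{crit}.

\emph{Eigenfunctions of $L_{\beta V}$.} Let $W:=2(\ln\theta)''=2(\eta\ph\rho)'$. Direct differentiation gives $(L+W)\eta=-\lambda\eta$. Then, for smooth $f$ with $f'(0)=0$,
\[
(L+W)Sf=Lf+\lambda\eta\int_0^{\,\cdot}f\ph\,d\mu+\eta\rho(f\ph'-f'\ph)=SLf.
\]
In particular $(L+W)w=0$, so that $L_{\beta V}\psi=w^{-1}(L+W)(w\psi)$ for smooth $\psi$. At both endpoints, $(S\ph_j)'=-\eta\ph\rho\,S\ph_j$ for every $j$, including $j=0$. It follows that $S\ph_j/w$ is a Neumann eigenfunction of $L_{\beta V}$. For $j\neq n$, it has the same boundary values as $\ph_j$. As $S\ph=\ph/\theta$, the boundary values for $j=n$ are $\ph(0)$ and $\ph(1)/(1+\epsilon)$.

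\emph{The contradiction.} Set $\nu':=w^{-1}\widetilde\nu$, a non-negative measure of bounded mass, and
\[
H:=\ph(1)^2/\ph(0)=\beta^{k+3+o(1)}.
\]
By \eqref{crit}, $\nu'[S\ph_j]=\nu[\ph_j]$ for $j\neq n$, while $\nu[\ph]=H$ and $\nu'[S\ph]=(1+\epsilon)^{-2}H$. By density, for every continuous $f$,
\[
\nu'[Sf]=\nu[f]-\big(1-(1+\epsilon)^{-2}\big)H\mu[f\ph].
\]
Take $f=-\ph^-$ and set $\gamma:=\mu[(\ph^-)^2]\leq1$. The right-hand side is at most $-(2+o(1))\epsilon\gamma H$. On the other hand,
\[
Sf\geq-\ph^--\epsilon\gamma\,\ph^+/\theta\geq-(1+\epsilon)\ph^--\epsilon\gamma\,S\ph,
\]
so the left-hand side is at least $-\epsilon\gamma H-O(1)$. Since $\gamma$ stays away from $0$, we get $\epsilon H=O(1)$. But $\epsilon H=\beta^{1+o(1)}$.
\end{pf}

\begin{rem}
Gasper's theorem also covers some parameters $b<-1/2$. The potential is then not convex, and Theorem \ref{t3} does not apply.
\end{rem}

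\section{On the birth and death case}

Let $P$ be an irreducible birth and death kernel on $\seg$, with eigenvalues $\theta_n=1-\lambda_n$. Write $p_x:=P(x,x+1)$ and $q_x:=P(x,x-1)$, with $p_N=q_0=0$. We establish the maximum principle in two situations.

\begin{pro}\label{jump}
Assume that $p_x+q_x=1$ for all $x$ and that $x\mapsto p_x$ is non-increasing. Then the maximum principle holds on $\{0,N\}\times\seg$. If moreover $p_{N-1}\geq1/2$, it holds on $\{0\}\times\seg$.
\end{pro}

\begin{pf}
Let $u$ be given by \eqref{u}. To the diagonal edge joining $(x,y)$ to $(x',y')$, where $|x-x'|=|y-y'|=1$, assign the value
\[
f:=u(x,y)+\sum_{n:\,|\theta_n|<1}c_n\frac{(\ph_n(x')-\theta_n\ph_n(x))(\ph_n(y')-\theta_n\ph_n(y))}{1-\theta_n^2}.
\]
Expanding the product shows that $f$ does not depend on the orientation of the edge. For the two remaining eigenfunctions, $1$ and $(-1)^x$, we use that $\ph_n(x)\ph_n(y)=\ph_n(x')\ph_n(y')$.

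If $(x,y)$ is on the boundary of the square, then $f=u(x,y)$. For $0<x<N$, we have $\ph_n(x+1)-\theta_n\ph_n(x)=q_xD$ and $\ph_n(x-1)-\theta_n\ph_n(x)=-p_xD$, where $D:=\ph_n(x+1)-\ph_n(x-1)$. So at an interior vertex $(x,y)$ there is a number $v$ such that the edges in the directions $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$ carry respectively
\[
u+q_xq_yv,\qquad u+p_xp_yv,\qquad u-q_xp_yv,\qquad u-p_xq_yv.
\]
Let $M$ be the maximum of $f$. These expressions show that $u\leq M$. They also show that if an edge carries $M$, so does the opposite edge at an interior endpoint, provided its coefficient of $v$ is at least as large in absolute value.

Now $q_xq_y-p_xp_y=1-p_x-p_y$ is non-decreasing in the direction $(1,1)$, and $q_xp_y-p_xq_y=p_y-p_x$ is non-decreasing in the direction $(1,-1)$. Hence, from an edge carrying $M$, this value propagates along the line in at least one direction until it reaches the boundary. There $u=M$, and the first assertion follows from the symmetry of $u$.

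If $p_{N-1}\geq1/2$, then $1-p_x-p_y\leq0$ at all interior vertices. From a boundary vertex where $u=M$, the value $M$ propagates in the direction $(-1,-1)$ until $x=0$ or $y=0$.
\end{pf}

The next proof follows staircase paths, as in \cite{M19}, but towards both ends of the segment.

\begin{pro}\label{metro}
Assume that $p_{x-1}\geq2p_x$ for $1\leq x\leq N$, and that $p_xq_{x+1}$ does not depend on $x\in\llbracket0,N-1\rrbracket$. Then the maximum principle holds on $\{0,N\}\times\seg$.
\end{pro}

\begin{pf}
The assumptions imply $q_{x+1}\geq2q_x$, so they are invariant under the reflection $x\mapsto N-x$. If the principle fails, some $u\in\cW$ is non-negative, is positive on the boundary of the square, and vanishes at an interior point. For $0\leq x,y<N$, define
\[
v(x,y):=\sum_{n\geq1}\frac{c_n}{\lambda_n}(\ph_n(x+1)-\ph_n(x))(\ph_n(y+1)-\ph_n(y)),
\]
and set $v:=0$ elsewhere. The eigenvalue equation gives
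\begin{align}
u(x+1,y)-u(x,y)&=q_yv(x,y-1)-p_yv(x,y),\label{hor}\\
u(x,y+1)-u(x,y)&=q_xv(x-1,y)-p_xv(x,y).\label{ver}
\end{align}
We claim that for $0\leq y\leq x\leq N$,
\begin{align}
u(x,y)-p_yv(x,y)&>0,\label{A}\\
u(x,y)+p_yv(x-1,y)&>0\qquad\text{if }x<N\text{ and }q_x\leq p_y.\label{B}
\end{align}
Both are proved by induction on $y$. For $y=0$, each left-hand side is a boundary value of $u$, by \eqref{hor}. Since $u\geq0$, an inequality $u\pm tv>0$ remains true when $t$ is lowered to a positive value. It also remains true when $t$ is lowered to $0$, if $u$ is evaluated on the boundary. This is the only case in which a zero coefficient occurs below.

Inequality \eqref{A} is trivial for $x=N$. For $x<N$, start from \eqref{A} at $(x+1,y-1)$ and lower $p_{y-1}$ to $p_{x+1}$. By \eqref{ver}, we get $u(x+1,y)-q_{x+1}v(x,y-1)>0$. Lower $q_{x+1}$ to $q_y$ and use \eqref{hor}.

For \eqref{B}, note that $q_{x-1}\leq q_x\leq p_y\leq p_{y-1}$. Start from \eqref{B} at $(x-1,y-1)$ and lower $p_{y-1}$ to $q_{x-1}$. By \eqref{ver}, we get $u(x-1,y)+p_{x-1}v(x-1,y-1)>0$. Since $p_{x-1}q_x=p_yq_{y+1}$, we have $q_y\leq q_{y+1}\leq p_{x-1}$. Lower $p_{x-1}$ to $q_y$ and use \eqref{hor}.

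Now let $(x,y)$ be an interior zero of $u$, with $y\leq x$. We may assume that $q_x\leq p_y$: otherwise reflect the chain and consider the point $(N-y,N-x)$. Then $p_x+q_x\leq2p_y\leq p_{y-1}$. Using \eqref{ver}, and then \eqref{A} and \eqref{B} at $(x,y-1)$, we obtain
\[
u(x,y)=u(x,y-1)+q_xv(x-1,y-1)-p_xv(x,y-1)>\Big(1-\frac{p_x+q_x}{p_{y-1}}\Big)u(x,y-1)\geq0,
\]
a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t6}]
For $M_U$, the product $p_xq_{x+1}$ is constant, and for $0<x<N$ we have $p_{x-1}/p_x=e^{(U(x-1)-2U(x)+U(x+1))/2}$. So Proposition \ref{metro} applies when $U\in\widetilde\cC$.

For $J_U$, we have $p_0=1$ and $p_x=(1+e^{(U(x+1)-U(x-1))/2})^{-1}$ for $0<x<N$. So Proposition \ref{jump} applies when $U\in\cC$, and $p_{N-1}\geq1/2$ when $U$ is non-increasing.

We conclude by Proposition \ref{red}, the only candidate for $\nu$ being the measure $K_N(N,\cdot)$ given by \eqref{Kx}. If $U$ is symmetric, this measure is $\delta_0$.
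\end{pf}

\begin{rem}
Another discrete Achour-Trimèche theorem is conjectured in the concluding remarks of the 2015 preprint version of \cite{M19}, for monotone or symmetric $U\in\cC$. It concerns the kernel $P(x,y)=\widehat M_0(x,y)e^{-(U(y)-U(x))_+}$, $y\neq x$, where $\widehat M_0$ is the simple random walk with $\widehat M_0(0,1)=\widehat M_0(N,N-1)=1$. This conjecture is false.

Take $N=3$ and $U=(1,0,0,0)$. The invariant measure is proportional to $(1,2e,2e,e)$, so the only possible point is $x_0=0$. Then $K_1=P$, and the eigenvalue equation at $1$ gives $K_2=2(P^2-P(1,1)P-P(1,0)I)$. Since $P(2,2)=P(3,3)=0$, we find $K_2(3,2)=-2P(1,1)=e^{-1}-1<0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} A.~Achour and K.~Trimèche. Opérateurs de translation généralisée associés à un opérateur différentiel singulier sur un intervalle borné. \emph{C. R. Acad. Sci. Paris Sér. A-B}, 288(7):A399--A402, 1979.

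\bibitem{BH} D.~Bakry and N.~Huet. The hypergroup property and representation of Markov kernels. In \emph{Séminaire de probabilités XLI}, Lecture Notes in Math. 1934, pages 295--347. Springer, 2008.

\bibitem{CGL} E.~A. Carlen, J.~S. Geronimo and M.~Loss. On the Markov sequence problem for Jacobi polynomials. \emph{Adv. Math.}, 226(4):3426--3466, 2011.

\bibitem{Ch} H.~Chébli. Opérateurs de translation généralisée et semi-groupes de convolution. In \emph{Théorie du potentiel et analyse harmonique}, Lecture Notes in Math. 404, pages 35--59. Springer, 1974.

\bibitem{CMS} W.~C. Connett, C.~Markett and A.~L. Schwartz. Convolution and hypergroup structures associated with a class of Sturm-Liouville systems. \emph{Trans. Amer. Math. Soc.}, 332:365--390, 1992.

\bibitem{G1} G.~Gasper. Positivity and the convolution structure for Jacobi series. \emph{Ann. of Math. (2)}, 93:112--118, 1971.

\bibitem{G2} G.~Gasper. Banach algebras for Jacobi series and positivity of a kernel. \emph{Ann. of Math. (2)}, 95:261--280, 1972.

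\bibitem{GT} F.~Gesztesy and G.~Teschl. On the double commutation method. \emph{Proc. Amer. Math. Soc.}, 124:1831--1840, 1996.

\bibitem{Ko} T.~Koornwinder. Jacobi polynomials, II. An analytic proof of the product formula. \emph{SIAM J. Math. Anal.}, 5:125--137, 1974.

\bibitem{Ma} V.~A. Marchenko. \emph{Sturm-Liouville operators and applications}. Birkhäuser, 1986.

\bibitem{M17} L.~Miclo. On the hypergroup property. \emph{Ann. Fac. Sci. Toulouse Math. (6)}, 26(2):417--435, 2017.

\bibitem{M19} L.~Miclo. On the Markov commutator. \emph{Bull. Sci. Math.}, 154:1--35, 2019. Preprint version: arXiv, May 2015.

\bibitem{Po} L.~P. Polzer. A log-concavity criterion for finite nonnegative linearization. arXiv:2611.01561, 2026.

\bibitem{Si} B.~Simon. Semiclassical analysis of low lying eigenvalues, I. \emph{Ann. Inst. H. Poincaré Sect. A}, 38:295--308, 1983.

\bibitem{SGY} R.~Sousa, M.~Guerra and S.~Yakubovich. The hyperbolic maximum principle approach to the construction of generalized convolutions. arXiv:1901.10357, 2019.

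\bibitem{Sz} R.~Szwarc. Orthogonal polynomials and a discrete boundary value problem, I and II. \emph{SIAM J. Math. Anal.}, 23:959--969, 1992.

\bibitem{We} H.~F. Weinberger. A maximum property of Cauchy's problem. \emph{Ann. of Math. (2)}, 64:505--513, 1956.

\end{thebibliography}
\end{document}
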